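# Continuity and focusing for the nonlinear stochastic wave equation above dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalang and Mueller constructed $L^2$-valued solutions of the wave equation with Lipschitz multiplicative noise in every dimension. Above dimension three, higher pointwise moments and continuity were known only for affine coefficients. We prove that in dimension four the solution is Hölder continuous and has all moments, for every Lipschitz coefficient and every Riesz covariance allowed by Dalang's condition. Four is the largest such dimension: with smooth compactly supported data, Hölder continuity can fail in dimension five, and local boundedness can fail in dimensions six and higher. We also obtain integrability beyond $L^2$ in every dimension.

## 1. Introduction

Consider
$$\partial_t^2u-\Delta u=\sigma(u)\dot W,\qquad u(0)=u_0,\quad \partial_tu(0)=u_1,\qquad x\in\mathbb R^d,\tag{1.1}$$
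where $d\ge4$ and $\sigma$ is globally Lipschitz. The centered Gaussian noise has covariance
$$\mathbb E\,W_t(\phi)W_s(\psi)=(t\wedge s)\int\hat\phi\,\overline{\hat\psi}\,f\,d\xi .$$
Throughout, $f$ is even and
$$0\le f(\xi)\le C_0|\xi|^{\beta-d}\quad\text{for some }\beta\in(0,2).\tag{A}$$
This covers all Riesz covariances $|x|^{-\beta}$ and all Bessel covariances that satisfy Dalang's condition $\int(1+|\xi|^2)^{-1}f\,d\xi<\infty$. That condition is necessary even for additive noise [4].

Let $G(t)=\sin(t|\nabla|)/|\nabla|$, and let $w$ be the free wave with data $(u_0,u_1)$. A solution is a predictable process with $\sup_{t\le T}\mathbb E\|u(t)\|_{L^2(K)}^2<\infty$ for all $T$ and all compact $K$, such that
$$u=w+I(\sigma(u)),\qquad I(Z)(t)=\int_0^tG(t-s)\big(Z(s)\,dW_s\big).$$

### Previous results

- Dalang and Mueller [5, Theorems 9 and 13] proved existence and uniqueness in $L^2$ or weighted $L^2$, in all dimensions, under Dalang's condition. See also Peszat [12].
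- For $d\le3$, the kernel $G(t)$ is a positive measure and the solution has all moments [4]. For $d=3$ and Riesz noise, Dalang and Sanz-Solé [6] proved Hölder continuity of every order below $1-\beta/2$. See also [9].
- For $d\ge4$, Conus and Dalang [2] constructed a square-integrable random-field solution. Their method needs spatial stationarity, and hence constant data. They obtained higher moments and Hölder continuity only for **affine** $\sigma$.
- Later work in $d\ge4$, on densities [14] and central limit theorems [7], builds on this square-integrable theory.

I know of no earlier result giving continuity, or pointwise moments of order above two, for general Lipschitz $\sigma$ in any dimension $d\ge4$.

### New results

**Theorem 1 (dimension four).** Let $d=4$, assume (A), and let $w$ be locally Lipschitz on $[0,\infty)\times\mathbb R^4$. (It suffices that $u_0\in C^3$ and $u_1\in C^2$.) For every Lipschitz $\sigma$, the solution has a continuous version, and
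$$\mathbb E\|u\|^q_{C^\alpha([0,T]\times B(x,R))}<\infty\qquad\text{for all }0<\alpha<\frac{2-\beta}4,\quad q,T,R<\infty,\quad x\in\mathbb R^4 .$$
If $w$ is bounded and Lipschitz on $[0,T]\times\mathbb R^4$, the bound is uniform in $x$. In that case $\sup_{t\le T,\,x}\mathbb E|u(t,x)|^q<\infty$ for all $q$.

**Theorem 2 (counterexamples).** Let $d\ge4$, let $m\ge1$ be an integer, and let $f$ satisfy (A) and not vanish almost everywhere. There exist $u_0,u_1\in C_c^\infty(\mathbb R^d)$, a coefficient $\sigma\in C_c^m(\mathbb R)$ with $\sigma(0)=0$, and deterministic times $s_j\downarrow1$ such that, almost surely,
$$\|u(s_j)\|_{C^\alpha(B(0,1/j))}\to\infty\qquad\text{for all }\alpha\in[0,1]\text{ with }\alpha>m-\frac{d-3}2 .$$
Here $\alpha=0$ means the $L^\infty$ norm and $\alpha=1$ the Lipschitz norm. If $d>2m+3$, then also $\operatorname{ess\,sup}_{|x|\le1/j}\mathbb E|u(s_j,x)|\to\infty$.

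The case $m=1$ has three consequences.

- For $d=5$, Hölder continuity of every order can fail. So Theorem 1 is sharp in the dimension.
- For $d\ge6$, the Dalang–Mueller solution can be locally unbounded, and it need not have a version with locally bounded moments.
- For $d=4$, every exponent above $1/2$ can fail. So for $\beta<1$ the exponent $1-\beta/2$ of [6] does not carry over to dimension four. For a covariance such as $e^{-|x|^2}$, which satisfies (A) for every $\beta$, the two theorems identify the critical exponent as exactly $1/2$.

**Theorem 3 (all dimensions).** Let $d\ge4$, assume (A), and let $w$ be locally bounded. For every Lipschitz $\sigma$ and every compact $K$,
$$\sup_{t\le T}\mathbb E\|u(t)\|_{L^p(K)}^p<\infty\qquad\text{for }2\le p<\frac{2(d-1)}{d-3}.$$
For constant data, stationarity turns this into a pointwise bound on the $p$-th moment.

Three questions are not settled here: the best exponent for a fixed Riesz kernel in $d=4$, plain continuity in $d=5$, and continuity for constant data in $d\ge5$.

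**Method for Theorem 1.** In dimension four, the part of $G(t)$ at frequency $N$ has $L^1$ norm of order $N^{1/2}$. We therefore need cancellation in its pairing with $\sigma(u)$, although $\sigma$ can be differentiated only once. We condition on the noise at frequencies below a level $M$. The conditional mean of $\sigma(u)$ is regular in space, by a coupling that translates only the low frequencies. The fluctuation around this mean is small, by the Gaussian Poincaré inequality and a Schatten-norm bound on the Malliavin derivative. We then optimize $M$.

## 2. Preliminaries and proof of Theorem 3

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$, $\|\cdot\|_{L^q_\Omega}$ for that of $L^q(\Omega)$, and $\mathcal S_q$ for the Schatten classes. Balls are closed.

### The noise

Consider the real Hilbert space of functions $\theta\in L^2(f\,d\xi)$ with $\theta(-\xi)=\overline{\theta(\xi)}$. Choose an orthonormal basis $(\theta_i)$ of compactly supported functions, and put $e_i(x)=\int e^{\mathrm ix\cdot\xi}\theta_if\,d\xi$. The $e_i$ are real and bounded, and
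$$W_t=\sum_ie_iB^i_t,\qquad I(Z)(t)=\sum_i\int_0^tG(t-s)(e_iZ(s))\,dB_s^i,$$
with independent Brownian motions $B^i$. The integral does not depend on the basis. For real $\phi\in L^1$,
$$\sum_i\langle\phi,e_i\rangle^2=\int|\hat\phi|^2f\,d\xi\le C_0\int|\hat\phi|^2|\xi|^{\beta-d}d\xi.\tag{2.1}$$
The estimates of Sections 2 and 3 use only the inequality between the two ends of (2.1). They hold for any family of bounded functions satisfying it.

Since $\int\langle\xi-\eta\rangle^{-2}|\eta|^{\beta-d}d\eta\lesssim\langle\xi\rangle^{\beta-2}$, the Itô isometry and Plancherel's theorem give, as in [5],
$$\mathbb E\|I(Z)(t)\|_2^2\lesssim\int_0^t\mathbb E\int|\hat Z(s,\xi)|^2\langle\xi\rangle^{\beta-2}\,d\xi\,ds.\tag{2.2}$$

### Localization

Fix $T$ and $R$. Take $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,R+T)$. Let $D$ be a ball containing the $1$-neighborhood of $\operatorname{supp}\zeta$. By (2.2), Picard iteration gives a unique solution of
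$$u=w+v,\qquad v=I(Z),\qquad Z=\zeta\sigma(u),\tag{2.3}$$
with $\sup_{t\le T}\mathbb E\|v(t)\|_2^2<\infty$. By finite propagation speed, (2.2) and Gronwall's lemma on backward cones, it agrees with the solution of (1.1) on $[0,T]\times B(0,R)$. From now on we work with (2.3). Constants may depend on $T$, $\zeta$ and $D$.

Fix a nonzero smooth radial function $0\le\chi\le1$ supported in the unit ball, and put $\chi_{r,y}=\chi((\cdot-y)/r)$.

**Lemma 4.** If $A$ is a bounded operator from $L^2(\mathbb R^d)$ to a separable Hilbert space and $g\in L^2(D)$, then
$$\sum_i\|A(e_ig)\|^2\lesssim\int_0^1\!\!\int\|A(\chi_{r,y}g)\|^2\,\frac{dy}{r^d}\frac{dr}{r^{1+\beta}}.$$
The same holds with $A(\cdot\,g)$ replaced by $\langle\phi,\cdot\rangle$, for $\phi\in L^1(D)$.

*Proof.* In the scalar case, the right side is a constant times
$$\int|\hat\phi(\xi)|^2\int_0^1r^{d-\beta-1}|\hat\chi(r\xi)|^2\,dr\,d\xi\gtrsim\|\phi\|_{H^{(\beta-d)/2}}^2.$$
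This controls the region $|\xi|\ge1$ in (2.1). It also controls $\sup_{|\xi|\le1}|\hat\phi(\xi)|^2$, because $\hat\phi(\xi)$ is the pairing of $\phi$ with a fixed smooth cutoff times $e^{-\mathrm ix\cdot\xi}$. For the general case, take $\phi=gA^*k$ and sum over $k$ in an orthonormal basis. ∎

### The wave kernel

Let $1=\sum_NP_N$, $N=1,2,4,\dots$, be a smooth radial Littlewood–Paley decomposition. For $N\ge2$, the symbol of $P_N$ is supported in $N/2\le|\xi|\le2N$. Let $G_N(\tau,\cdot)$ be the kernel of $P_NG(\tau)$, and put $\tau_*=\tau+1/N$. The standard stationary phase estimate (see [15]) states that, for every $n$ and $0\le\tau\le T$,
$$|G_N(\tau,x)|\lesssim_n N^{\frac{d-1}2}\tau_*^{-\frac{d-1}2}\big(1+N\big||x|-\tau\big|\big)^{-n}.\tag{2.4}$$
It also holds for $N^{-1}\nabla_{\tau,x}G_N$, and with $P_N$ replaced by $\psi(|\nabla|/N)$ for any $\psi\in C_c^\infty(0,\infty)$ and real $N\ge1$. In polar coordinates it gives, for $0<r\le\infty$,
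$$\int_{B(y,r)}|G_N|\lesssim N^{\frac{d-3}2}\tau_*^{-\frac{d-1}2}\min(r,\tau_*)^{d-1}\min(1,Nr).\tag{2.5}$$
Bounding one factor by (2.5) and integrating the other, we get
$$\int\Big(\int_{B(y,r)}|G_N|\Big)^2\frac{dy}{r^d}\lesssim N^{d-3}r^{d-1}\min(1,Nr).\tag{2.6}$$

**Lemma 5.** For $2\le p<2(d-1)/(d-3)$, $\tau\le T$ and $g\in L^p(D)$,
$$\Big\|\Big(\sum_i|G(\tau)(e_ig)|^2\Big)^{1/2}\Big\|_p\lesssim\|g\|_p.$$

*Proof.* Define $T_{N,r}g(x,y)=P_NG(\tau)(\chi_{r,y}g)(x)$, viewed as a map from $L^p(dx)$ to $L^p(dx;L^2(r^{-d}dy))$. For $p=2$ its squared norm is $\lesssim N^{-2}\min(1,Nr)^d$, by the Plancherel and Bernstein estimates. For $p=\infty$ its squared norm is bounded by (2.6). Interpolation gives
$$\|T_{N,r}\|^2\lesssim r^2\begin{cases}(Nr)^{d-2},&Nr\le1,\\(Nr)^{(d-1)(1-2/p)-2},&Nr\ge1.\end{cases}$$
The last exponent is negative, so $\sum_N\|T_{N,r}\|\lesssim r$.

Apply Lemma 4 to $A=1_EG(\tau)$ for all measurable sets $E$. This gives the corresponding inequality at almost every $x$. By Minkowski's inequality in $L^{p/2}$, the square of the norm to be estimated is at most $C\|g\|_p^2\int_0^1r^{1-\beta}dr$. ∎

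**Proof of Theorem 3.** Apply the Burkholder–Davis–Gundy (BDG) inequality at each $x$, and then Lemma 5. For predictable $Y$ supported in $D$, this gives
$$\mathbb E\|I(Y)(t)\|_p^p\lesssim\int_0^t\mathbb E\|Y(s)\|_p^p\,ds.\tag{2.7}$$
Hence the Picard iterates for $v$ are bounded in $L^p(\Omega\times\mathbb R^d)$, uniformly in $t\le T$. Fatou's lemma completes the proof. ∎

## 3. Weighted estimates in dimension four

In this section and the next, $d=4$. Let $D'$ be the $(T+1)$-neighborhood of $D$. A *cap measure* is a measure
$$\nu=\ell^{-1}\mathcal H^3|_{S\cap B(x_0,\ell)},$$
where $S$ is a sphere of radius at most $\operatorname{diam}D'$, $x_0\in S$ and $\ell>0$.

A bounded deterministic function $\omega\ge0$ supported in $D$ is *admissible* if either $\|\omega\|_2\le1$, or $\omega\,dx$ is dominated by a probability mixture of cap measures. In both cases $\int\omega\lesssim1$.

**Lemma 6.** Let $\omega$ be admissible and $0<\tau\le T$.

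(a) $\|\omega^{1/2}G(\tau)\|_{\mathcal S_8}\lesssim1$.

(b) There is a function $\omega'\ge0$ with $\|\omega'\|_2\lesssim\tau^{-1/2}$ such that
$$Q(g):=\sum_i\int|G(\tau)(e_ig)|^2\omega\le\int g^2\omega'\qquad\text{for all }g\in L^2(D).$$

*Proof of (a).* We may replace $G(\tau)$ by $|\nabla|^{-1}$. If $\|\omega\|_2\le1$, use Cwikel's inequality [3],
$$\|a(x)b(-\mathrm i\nabla)\|_{\mathcal S_{4,\infty}}\lesssim\|a\|_4\|b\|_{L^{4,\infty}}.$$

For a cap measure $\nu$, let $A=|\nabla|^{-1}:L^2\to L^2(\nu)$. Then $AA^*$ has kernel $c|x-x'|^{-2}$. Since $\nu(B(x,\rho))\lesssim\min(\rho,\ell)^3/\ell$, the kernel of $(AA^*)^2$ is $\lesssim\ell^{-1}|x-x'|^{-1}$. Therefore
$$\|A\|_{\mathcal S_8}^8\lesssim\ell^{-2}\iint|x-x'|^{-2}\,d\nu\,d\nu\lesssim1.$$
The operator $A^*A$ is linear and monotone in $\nu$, so the triangle inequality in $\mathcal S_4$ handles mixtures. We also record the consequence
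$$\int_{S\cap B(x_0,\ell)}F^2\,d\mathcal H^3\lesssim\ell\,\|\nabla F\|_2^2,\qquad F\in C_c^\infty.\tag{3.1}$$

*Proof of (b) when $\|\omega\|_2\le1$.* We use the factorization argument of Maurey and Rubio de Francia [8, Ch. VI]. Lemma 5 gives $Q(g)\lesssim\|g\|_4^2$. Applying this to sums with random signs gives
$$\sum_kQ(g_k)\le C\Big\|\sum_kg_k^2\Big\|_2$$
for finite families in $L^4(D)$. On $L^2(D)$ define
$$\mathsf p(F)=\inf_{(g_k)}\Big\{C\Big\|F+\sum_kg_k^2\Big\|_2-\sum_kQ(g_k)\Big\}.$$
This functional is sublinear, with $|\mathsf p(F)|\le C\|F\|_2$ and $\mathsf p(-g^2)\le-Q(g)$. By the Hahn–Banach theorem it dominates a linear functional $\langle\omega',\cdot\rangle$. This $\omega'$ works for $g\in L^4(D)$, and by truncation for $g\in L^2(D)$.

*Proof of (b) for mixtures of caps.* Fix a cap measure $\nu$ on the sphere $S$ with center $c$ and radius $a$. Let $\delta(y)$ be the distance from $y$ to the line through $c$ and $x_0$. Let $\mathcal R$ denote the family of rotation fields $(x_j-y_j)\partial_k-(x_k-y_k)\partial_j$ about $y$.

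*Step 1.* For $F\in C_c^\infty$ and $\delta(y)>0$, we claim that
$$\int F^2d\nu\lesssim\frac1{\delta(y)}\int\frac{F^2+|\mathcal RF|^2}{|x-y|}\,dx.\tag{3.2}$$
For $x\in S$, let $\vartheta$ be the angle between $x-c$ and $y-c$, and let $\rho=|x-y|$. The level set $\Sigma_\rho\subset S$ is a two-sphere of radius $a\sin\vartheta$. The law of cosines gives
$$d\mathcal H^3=\frac{\rho}{|y-c|\sin\vartheta}\,d\mathcal H^2\,d\rho.$$

Adams's trace inequality [1], transferred by charts, says that $H^1(\mathbb S^3)$ embeds in $L^4(\mu)$ uniformly over measures with $\mu(B(x,s))\le Cs^2$. Together with Hölder's inequality and scaling, it gives
$$\int_{\Sigma_\rho\cap B(x_0,\ell)}F^2\,d\mathcal H^2\lesssim\min(\ell,a\sin\vartheta)\,\rho\,\|F(y+\rho\,\cdot)\|_{H^1(\mathbb S^3)}^2.$$
If $\Sigma_\rho$ meets $B(x_0,\ell)$, then $\delta(y)/|y-c|\le\sin\vartheta+\ell/a$. Hence
$$\delta(y)\min(\ell,a\sin\vartheta)\le2\ell\,|y-c|\sin\vartheta .$$
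Thus $\int F^2d\nu\lesssim\delta(y)^{-1}\int\rho^2\|F(y+\rho\,\cdot)\|^2_{H^1(\mathbb S^3)}d\rho$, which is (3.2).

*Step 2.* Let $g_1$ be smooth and supported in $B(y,r)$, with $r\le1$, and put $F=G(\tau)g_1$. We claim that
$$\int F^2d\nu\lesssim H_r(y)\|g_1\|_2^2,\qquad H_r(y)=\frac{r^2\,1_{\{\operatorname{dist}(y,S)\le\tau+r\}}}{(\tau+r)\,\delta(y)}.\tag{3.3}$$
The indicator is justified because $\operatorname{supp}F\subset B(y,\tau+r)$.

Suppose $\tau\le4r$. We have $\|\nabla F\|_2\le\|g_1\|_2$. Apply (3.1) to the given cap, and also to a cap of size $10r$ containing $S\cap\operatorname{supp}F$. This gives $\int F^2d\nu\lesssim\min(1,r/\ell)\|g_1\|_2^2$. The integral vanishes unless $\delta(y)\le\ell+5r$, so (3.3) follows.

Suppose $\tau>4r$. Sobolev's inequality gives $\|F\|_2\lesssim\|g_1\|_{4/3}\lesssim r\|g_1\|_2$. As in Klainerman's vector field method, we use that the rotation fields commute with $G(\tau)$. They are divergence free, with coefficients $O(r)$ on $B(y,r)$, so $\|\mathcal RF\|_2\lesssim r\|g_1\|_2$. Hence the region $|x-y|\ge\tau/2$ contributes $\lesssim r^2\tau^{-1}\|g_1\|_2^2$ to the integral on the right of (3.2).

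Off the light cone, the kernel $G(\tau,x)$ is smooth and homogeneous of degree $-3$. So for $|x-y|<\tau/2$,
$$|F|+|\mathcal RF|\lesssim\tau^{-3}\|g_1\|_1\lesssim\tau^{-3}r^2\|g_1\|_2.$$
This region contributes $\lesssim r^4\tau^{-3}\|g_1\|_2^2$, which is smaller. This proves (3.3).

*Step 3.* Polar coordinates about $c$, together with $\int_{\mathbb S^3}\sin^{-2}\vartheta<\infty$, give
$$\int_{\operatorname{dist}(y,S)\le\tau+r}\delta(y)^{-2}dy\lesssim\tau+r.$$
So $\|H_r\|_2\lesssim r^2\tau^{-1/2}$. Let $\bar H_r$ be the average of $H_r$ over the mixture dominating $\omega$. Then $\int|G(\tau)g_1|^2\omega\lesssim\bar H_r(y)\|g_1\|_2^2$, and by density this holds for all $g_1\in L^2(B(y,r))$. Lemma 4 now gives (b) with
$$\omega'=C\int_0^1\big(r^{-4}\chi_{r,0}^2\big)*\bar H_r\,\frac{dr}{r^{1+\beta}},\qquad\|\omega'\|_2\lesssim\tau^{-1/2}\int_0^1r^{1-\beta}dr.\qquad∎$$

The next lemma is a stochastic-integral form of Lust-Piquard's noncommutative Khintchine inequality [10]. We include the short proof.

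**Lemma 7.** Let $q\ge4$ be even. Let $A_i(s)$ be predictable operators between separable Hilbert spaces, with $\mathbb E\int_0^t\sum_i\|A_i\|_{\mathcal S_2}^2ds<\infty$. Then $X_t=\sum_i\int_0^tA_i\,dB^i$ satisfies
$$\|X_t\|^2_{L^q_\Omega\mathcal S_q}\lesssim_q\int_0^t\Big(\Big\|\sum_iA_i^*A_i\Big\|_{L_\Omega^{q/2}\mathcal S_{q/2}}+\Big\|\sum_iA_iA_i^*\Big\|_{L_\Omega^{q/2}\mathcal S_{q/2}}\Big)ds.$$

*Proof.* By compression and Fatou's lemma, it suffices to treat matrices. Passing to $\left(\begin{smallmatrix}0&A_i\\A_i^*&0\end{smallmatrix}\right)$, we may assume they are symmetric. By stopping, we may assume $X$ is bounded.

Diagonalizing $X$ and using Young's inequality gives $\operatorname{tr}(X^kAX^{q-2-k}A)\le\operatorname{tr}(X^{q-2}A^2)$ for $0\le k\le q-2$. Itô's formula and Hölder's inequality then give
$$\mathbb E\operatorname{tr}X_t^q\le\frac{q(q-1)}2\int_0^t(\mathbb E\operatorname{tr}X_s^q)^{1-2/q}\Big\|\sum_iA_i^2\Big\|_{L_\Omega^{q/2}\mathcal S_{q/2}}ds.$$
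Take the supremum over time and divide. ∎

Let $\mathfrak H$ be a separable Hilbert space. For a random operator $U:\mathfrak H\to L^2(\mathbb R^4)$, set
$$[U]=\sup_{\omega\text{ admissible}}\|\omega^{1/2}U\|_{L^q_\Omega\mathcal S_q}.$$
By monotone convergence, unbounded weights on $D$ with $\|\omega\|_2\le1$ may be included in the supremum. Random functions are the case $\mathfrak H=\mathbb R$. For them, $[U]\lesssim\|U\|_{L^q_\Omega L^\infty(D)}$.

**Proposition 8.** Let $q\ge8$ be even, with $q>8/(2-\beta)$. Consider predictable operator-valued processes that are bounded in $L^2_\Omega\mathcal S_2$ on $[0,T]$.

(a) If $U(s)$ has range in $L^2(D)$, then
$$[I(U)(t)]^2\lesssim\int_0^t(t-s)^{-1/2}[U(s)]^2\,ds.$$

(b) Let $a(s,x)$ be predictable with $|a|\le L1_D$. If $U=U_0+I(aU)$ on $D$, then $[U(t)]\lesssim_L\sup_{s\le t}[U_0(s)]$.

*Proof.* Fix an admissible $\omega$. Apply Lemma 7 to $A_i=\omega^{1/2}G(\tau)e_iU(s)$, where $\tau=t-s$.

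By Lemma 6(b), $\sum_iA_i^*A_i\le U^*\omega'U$ as quadratic forms. So the first term in Lemma 7 is $\lesssim\tau^{-1/2}[U]^2$.

For the second term, Lemma 4 gives, for $\psi\in L^2$,
$$\sum_i\|U^*(e_i\psi)\|^2\lesssim\Xi\,\|\psi\|_2^2,\qquad\Xi=\int_0^1\sup_y\|1_{B(y,r)}U\|^2_{\rm op}\frac{dr}{r^{1+\beta}}.$$
Hence $\sum_iA_iA_i^*\le C\,\Xi\,\omega^{1/2}G(\tau)^2\omega^{1/2}$. By Lemma 6(a), its $\mathcal S_{q/2}$ norm is $\lesssim\Xi$.

There are $O(r^{-4})$ balls $B$ of radius $3r$ such that each set $B(y,r)\cap D$ lies in one of them. Each $cr^{-2}1_{B\cap D}$ is admissible. Bounding a maximum by an $\ell^q$ sum, we obtain
$$\Big\|\sup_y\|1_{B(y,r)}U\|_{\rm op}\Big\|_{L^q_\Omega}\lesssim r^{1-4/q}[U].$$
Thus $\|\Xi\|_{L_\Omega^{q/2}}\lesssim[U]^2\int_0^1r^{1-\beta-8/q}dr\lesssim[U]^2$. This proves (a).

For (b), put $U_{n+1}=I(aU_n)$. By (2.2), $1_DU=\sum_n1_DU_n$ in $L^2_\Omega\mathcal S_2$. Iterating (a) gives
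$$[U_n(t)]^2\le\frac{C^n}{\Gamma(1+n/2)}\sup_{s\le t}[U_0(s)]^2.$$
Sum the square roots and apply Fatou's lemma. ∎

## 4. Proof of Theorem 1

Fix $0<\varepsilon<2-\beta$, put
$$\gamma=\frac{2-\beta-\varepsilon}2\in(0,1),$$
and fix an even integer $q>\max(8/\varepsilon,8/\gamma)$.

Assume at first that $\sigma$ is bounded and $C^1$. Then
$$\Theta(t)=1+\sup_{s\le t}\|\sigma(u(s))\|^2_{L^q_\Omega L^\infty(D)}$$
is finite. All constants below depend on $\sigma$ only through $|\sigma(0)|$ and its Lipschitz constant.

### 4.1 Conditioning on the low frequencies

For $M\ge1$, choose the basis so that each $\theta_i$ is supported either in $\{|\xi|\le M\}$ ("low") or in $\{|\xi|>M\}$ ("high"). Let $\mathcal G_M$ be the $\sigma$-field generated by the low Brownian motions on $[0,T]$. Put $\bar Z(s)=\mathbb E[Z(s)\mid\mathcal G_M]$.

**Lemma 9 (conditional mean).** For $|h|\le1$,
$$[\bar Z(s,\cdot+h)-\bar Z(s)]^2\lesssim|h|^2M^{\beta+\varepsilon}\,\Theta(s).$$

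*Proof.* Let $I^h$ be the stochastic convolution in which each low $e_i$ is replaced by $e_i(\cdot+h)$, while the high $e_i$ are unchanged. This family still satisfies (2.1). Let $u^h$ solve
$$u^h=w(\cdot+h)+I^h(Z^h),\qquad Z^h=\zeta(\cdot+h)\sigma(u^h).$$
The process $u(\cdot+h)$ solves the same equation with the high $e_i$ translated as well. The high noise is independent of $\mathcal G_M$, and its law is translation invariant. Since the solution is a measurable function of the noise,
$$\bar Z(s,\cdot+h)=\mathbb E[Z^h(s)\mid\mathcal G_M].$$
By Jensen's inequality, it suffices to estimate $[Z^h(s)-Z(s)]$.

Put $U=u^h-u$. Then $Z^h-Z=aU+Y$, where $a$ is predictable, $|a|\le\operatorname{Lip}(\sigma)1_D$, and $Y=(\zeta(\cdot+h)-\zeta)\sigma(u)$. So
$$U=\big(w(\cdot+h)-w\big)+I^h(Y)+(I^h-I)(Z)+I^h(aU).$$
The first two terms, and $Y$ itself, satisfy $[\,\cdot\,]^2\lesssim|h|^2\Theta$.

The third term is a stochastic convolution for the family $e_i(\cdot+h)-e_i$ with $i$ low. Its spectral density is
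$$|e^{\mathrm ih\cdot\xi}-1|^2\,1_{|\xi|\le M}\,f(\xi)\le C_0|h|^2M^{\beta+\varepsilon}\,|\xi|^{(2-\varepsilon)-4}.$$
Normalize this family and apply Proposition 8(a) with $2-\varepsilon$ in place of $\beta$. This gives $[(I^h-I)(Z)(s)]^2\lesssim|h|^2M^{\beta+\varepsilon}\Theta(s)$. Proposition 8(b) finishes the proof. ∎

**Lemma 10 (fluctuation).** If $\phi$ is deterministic and $|\phi|\le K\omega$, with $K>0$ and $\omega$ admissible, then
$$\|\langle\phi,Z(s)-\bar Z(s)\rangle\|_{L^q_\Omega}^2\lesssim K\|\phi\|_1\,M^{\beta-4}\,\Theta(s).$$

*Proof.* By (2.2) and the chain rule, the Picard iterates for $v(t)$ are bounded in the Malliavin space $\mathbb D^{1,2}(L^2(\mathbb R^4))$, uniformly in $t$. So $v(t)$ belongs to that space, and (2.3) can be differentiated (see [11, §§1.2–1.3]; compare [14]).

Let $V(t):L^2([0,T];\ell^2)\to L^2(\mathbb R^4)$ be the derivative of $v(t)$ with respect to the high Brownian motions. With $a=\zeta\sigma'(u)$,
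$$V=V_0+I(aV),\qquad V_0(t)k=\sum_{i\text{ high}}\int_0^tG(t-s)(e_iZ(s))\,k_i(s)\,ds.$$
Since $f\le C_0M^{\beta-4}$ on $\{|\xi|>M\}$,
$$V_0(t)V_0(t)^*\le CM^{\beta-4}\int_0^t\|Z(s)\|_\infty^2\,G(t-s)^2\,ds.$$
Lemma 6(a) gives $[V_0(t)]^2\lesssim M^{\beta-4}\Theta(t)$. By Proposition 8(b), the same bound holds for $V$.

The derivative of $\langle\phi,Z(s)\rangle$ in the high directions is $V(s)^*(a\phi)$, and
$$\|V(s)^*(a\phi)\|^2\lesssim\|\phi\|_1\,\big\||\phi|^{1/2}V(s)\big\|_{\rm op}^2\le K\|\phi\|_1\|\omega^{1/2}V(s)\|^2_{\mathcal S_q}.$$
Now apply, conditionally on $\mathcal G_M$, the Gaussian Poincaré inequality of Maurey and Pisier [13]:
$$\mathbb E|F-\mathbb EF|^q\le C_q\,\mathbb E\|\mathrm DF\|^q,\qquad F\in\mathbb D^{1,2}.\qquad∎$$

### 4.2 Decay of the dyadic pieces

**Proposition 11.** For all $t\le T$, $x\in\mathbb R^4$ and dyadic $N$,
$$\|P_Nv(t,x)\|_{L^q_\Omega}^2\lesssim N^{-\gamma}\langle x\rangle^{-4}\int_0^t(t-s)^{-\beta/2}\Theta(s)\,ds.\tag{4.1}$$
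The same bound holds for $N^{-1}\nabla_{t,x}P_Nv$.

*Proof.* Put $\tau=t-s$ and $g=G_N(\tau,x-\cdot)$. By the BDG inequality and Lemma 4,
$$\|P_Nv(t,x)\|^2_{L^q_\Omega}\lesssim\int_0^t\!\!\int_0^1J_r(Z(s))\,\frac{dr}{r^{1+\beta}}\,ds,$$
where
$$J_r(Y)=\Big\|\int\langle g\chi_{r,y},Y\rangle^2\frac{dy}{r^4}\Big\|_{L_\Omega^{q/2}}.$$

If $x\notin D'$, then (2.4) gives $|g|\lesssim N^{-2}\langle x\rangle^{-2}$ on $D$. Thus $J_r(Z(s))\lesssim r^4N^{-4}\langle x\rangle^{-4}\Theta(s)$, which suffices. Assume from now on that $x\in D'$.

For $r\le1/N$, (2.6) gives $J_r(Z(s))\lesssim N^2r^4\Theta(s)$. These scales contribute $\lesssim N^{\beta-2}\Theta(s)$ to the $r$-integral, as required. This also settles the case $N=1$.

Now fix $s$ and $r\in(1/N,1]$. Put
$$\eta=\frac r{r+\tau},\qquad M=(N/\eta)^{1/2},$$
and split $Z=(Z-\bar Z)+\bar Z$ at this level $M$. The splitting is used only to estimate the number $J_r(Z(s))$, so $M$ may depend on $s$ and $r$.

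Integrate (2.4) over spheres centered at $x$. The part of such a sphere inside $B(y,r)$ lies in a cap of size $2r$, and a whole sphere of radius $\rho$ is a cap of size $2\rho$. Hence there are admissible weights $\omega_y$ and $\omega$ with
$$|g|1_{D\cap B(y,r)}\lesssim N^{1/2}\tau_*^{-3/2}r\,\omega_y,\qquad|g|1_D\lesssim N^{1/2}\tau_*^{-1/2}\,\omega.\tag{4.2}$$

*The fluctuation.* By (2.5), $\int\|g\chi_{r,y}\|_1r^{-4}dy\lesssim\|g\|_1\lesssim N^{1/2}\tau_*^{3/2}$. Minkowski's inequality, Lemma 10 and (4.2) therefore give
$$J_r(Z-\bar Z)\lesssim Nr\,M^{\beta-4}\Theta(s).\tag{4.3}$$

*The conditional mean.* The function $\sum_{j=1}^4(2-2\cos(\xi_j/N))$ is bounded below on the Fourier support of $g$. So
$$g=\sum_h\big(\tilde g-\tilde g(\cdot-h)\big),$$
where $h$ ranges over the eight vectors $\pm N^{-1}\times$(a coordinate vector), and $\tilde g=N^4k(N\cdot)*g$ for a fixed Schwartz function $k$. The function $\tilde g$ obeys the same bounds (2.4)–(2.6) and (4.2) as $g$. With $Y_h=\bar Z(\cdot+h)-\bar Z$,
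$$\langle g\chi_{r,y},\bar Z\rangle=-\sum_h\Big(\langle\tilde g\chi_{r,y-h},Y_h\rangle+\langle\tilde g(\chi_{r,y-h}-\chi_{r,y}),\bar Z\rangle\Big).$$

We have $|\chi_{r,y-h}-\chi_{r,y}|\lesssim(Nr)^{-1}1_{B(y,2r)}$. By (2.6), the second terms contribute $\lesssim rN^{-1}\Theta(s)$ to $J_r(\bar Z)$.

For the first terms, Cauchy–Schwarz gives, pathwise,
$$\int\langle\tilde g\chi_{r,y-h},Y_h\rangle^2\frac{dy}{r^4}\lesssim\Big(\sup_y\int_{B(y,r)}|\tilde g|\Big)\int_D|\tilde g|\,Y_h^2.$$
By (2.5) and (4.2), the $L_\Omega^{q/2}$ norm of the right side is
$$\lesssim N\tau_*^{-2}\min(r,\tau_*)^3[Y_h]^2\lesssim Nr\eta^2[Y_h]^2.$$
Lemma 9 now yields
$$J_r(\bar Z)\lesssim\big(Nr\,\eta^2N^{-2}M^{\beta+\varepsilon}+rN^{-1}\big)\Theta(s).\tag{4.4}$$

*Summation.* We have $\eta^2N^{-2}=M^{-4}$ and $\beta+\varepsilon-4=-2-2\gamma$. So (4.3) and (4.4) give
$$J_r(Z(s))\lesssim\big(N^{-\gamma}r\,\eta^{1+\gamma}+rN^{-1}\big)\Theta(s).$$
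Use $\eta^{1+\gamma}\le(r/\tau)^{\beta/2}$ in the first term and $1\le(Nr)^{\beta/2}$ in the second. Since $\int_0^1r^{-\beta/2}dr<\infty$,
$$\int_{1/N}^1J_r(Z(s))\frac{dr}{r^{1+\beta}}\lesssim\big(N^{-\gamma}\tau^{-\beta/2}+N^{\beta/2-1}\big)\Theta(s).$$
This proves (4.1).

Because $G_N(0,\cdot)=0$, the stochastic Fubini theorem shows that $N^{-1}\nabla_{t,x}P_Nv$ is the stochastic convolution with kernel $N^{-1}\nabla_{\tau,x}G_N$. We used only (2.4) and the Fourier support of the kernel, so the same proof applies. ∎

### 4.3 Conclusion

Bernstein's inequality gives $\|P_Nv\|_\infty\lesssim N^{4/q}\|P_Nv\|_q$. Since $4/q<\gamma/2$, we can integrate (4.1) in $x$ and sum over $N$. The linear growth of $\sigma$ then gives
$$\Theta(t)\lesssim1+\int_0^t(t-s)^{-\beta/2}\Theta(s)\,ds.$$
Here we used that the right side is nondecreasing in $t$. As $\Theta$ is finite and $\beta/2<1$, Gronwall's lemma for weakly singular kernels gives $\Theta(T)\lesssim1$.

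Proposition 11 now shows that, for $z,z'\in[0,T]\times\mathbb R^4$,
$$\|P_Nv(z)\|_{L^q_\Omega}\lesssim N^{-\gamma/2},\qquad\|P_Nv(z)-P_Nv(z')\|_{L^q_\Omega}\lesssim N^{1-\gamma/2}|z-z'|.\tag{4.5}$$

For a general Lipschitz $\sigma$, choose bounded $C^1$ functions $\sigma_n\to\sigma$ pointwise, with uniformly bounded Lipschitz constants. By (2.2), dominated convergence and Gronwall's lemma, $v_n(t)\to v(t)$ in $L^2(\Omega\times\mathbb R^4)$. Hence $P_Nv_n(z)\to P_Nv(z)$ in $L^2(\Omega)$, and (4.5) passes to the limit by Fatou's lemma.

Summing over $N$, the version $v=\sum_NP_Nv$ satisfies
$$\|v(z)\|_{L^q_\Omega}\lesssim1,\qquad\|v(z)-v(z')\|_{L^q_\Omega}\lesssim|z-z'|^{\gamma/2}.$$
We may take $\varepsilon$ arbitrarily small and $q$ arbitrarily large, so Kolmogorov's criterion gives the Hölder bound. The constants depend on $w$ only through its supremum and Lipschitz constant near $D$. Translating $\zeta$ and $D$ therefore gives the uniform statement. ∎

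## 5. Proof of Theorem 2

We make $\sigma$ oscillate rapidly along the values of a smooth radial free wave. The resulting forcing creates waves that focus at the origin. The idea of combining a high-dimensional focusing wave with a tailored nonlinearity appears in Tao's deterministic work [16]; the construction below is different.

Take $T=R=2$ in (2.3), and put $\kappa=\frac{d-3}2-m$.

### 5.1 Construction

Choose $u_0,u_1\in C_c^\infty$ equal to $|x|^2$ and $5$, respectively, on $B(0,2)$. For $t\le2$, let $K_t=\{(s,y):s\ge0,\ |y|\le t-s\}$. On $K_t$,
$$w(s,y)=|y|^2+d\,s^2+5s\le b(t):=d\,t^2+5t.$$

Let $t_j=1+2^{-j}$. Choose nonzero $\varphi_j\in C_c^\infty\big((b(t_{j+1}),b(t_j))\big)$ with $\|\varphi_j\|_{C^m}\le2^{-j}$. Define
$$\sigma=\sum_{j\ge1}\sigma_j,\qquad\sigma_j(z)=\lambda_j^{-m}\varphi_j(z)\cos(\lambda_jz),$$
where $\lambda_1\ge2$ and $\lambda_{j+1}\ge\lambda_j^2$. For every such sequence, $\sigma\in C_c^m$ and $\sigma(0)=0$. Moreover, $\|\sigma\|_{C^m}$ is bounded independently of the sequence.

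Fix $j$, and write $\lambda=\lambda_j$ and $K=K_{t_j}$. We let $\lambda\to\infty$. The estimates below may depend on $j$, but they are **uniform in the other $\lambda_k$**.

Choose a compact interval $\mathcal I\subset(t_{j+1},t_j)$ of positive length on which $b(t)>\max\operatorname{supp}\varphi_j$. For $t\in\mathcal I$, the value of $w$ on the lateral boundary of $K_t$ is
$$h_t(s)=(t-s)^2+d\,s^2+5s.$$
We have $h_t'\ge1$, $h_t(0)<b(1)$ and $h_t(t)=b(t)$. So
$$E_t=\{s\in(0,t):\varphi_j(h_t(s))\ne0\}$$
is open and nonempty. There is $c_j>0$, independent of $t\in\mathcal I$, such that $t-s\ge c_j$ on $E_t$.

Take a real $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[2c_j,4]$, and let $G_\lambda(\tau,\cdot)$ be the kernel of $\psi(|\nabla|/\lambda)G(\tau)$. Decompose
$$Z=Z_0+Y+1_{K^c}Z,\qquad Z_0=1_K\sigma_j(w),\quad Y=1_K(Z-Z_0).$$
Correspondingly,
$$X(t):=\big(\psi(|\nabla|/\lambda)v(t)\big)(0)=\sum_i\int_0^t\langle G_\lambda(t-s)Z(s),e_i\rangle\,dB^i_s=X_0(t)+X_1(t)+X_2(t).$$
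Inside the pairing, $G_\lambda(t-s)Z(s)$ is a pointwise product.

### 5.2 The main term

The variable $X_0(t)$ is a centered Gaussian and does not depend on the other $\lambda_k$. We claim that
$$\liminf_{\lambda\to\infty}\lambda^{-2\kappa}\,\mathbb EX_0(t)^2>0\qquad\text{for each }t\in\mathcal I.\tag{5.1}$$

The Fourier transform of surface measure on $\mathbb S^{d-1}$ is $\mathcal J(|\xi|)$, where
$$\mathcal J(\rho)=c\rho^{-\frac{d-1}2}\cos(\rho-\vartheta_d)+O(\rho^{-\frac{d+1}2}),\qquad\vartheta_d=\tfrac{(d-1)\pi}4.$$
Insert this into the radial Fourier integral for $G_\lambda$, and use the Riemann–Lebesgue lemma. For fixed $\tau>0$ and $z\in\mathbb R$, and $|y|=\tau+z/\lambda$, we get
$$(\tau/\lambda)^{\frac{d-1}2}G_\lambda(\tau,y)\to\Phi(z):=c'\int_0^\infty\psi(\rho)\rho^{\frac{d-3}2}\sin(\vartheta_d-z\rho)\,d\rho,$$
with $c'\ne0$. By Fourier inversion, $\int\Phi(z)e^{2\mathrm i\tau z}dz\ne0$ whenever $\psi(2\tau)\ne0$.

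Fix $s\in E_t$ and put $\tau=t-s$. For $|y|=\tau+z/\lambda$ and large $\lambda$, we have $(s,y)\in K$ and
$$\lambda w(s,y)=\lambda h_t(s)+2\tau z+z^2/\lambda.$$
Polar coordinates and dominated convergence, justified by (2.4), give
$$\lambda^{-\kappa}\big(G_\lambda(\tau)Z_0(s)\big)^{\wedge}(\xi)=\operatorname{Re}\big(A(s,\xi)e^{\mathrm i\lambda h_t(s)}\big)+o(1),$$
where
$$A(s,\xi)=\tau^{\frac{d-1}2}\varphi_j(h_t(s))\,\mathcal J(\tau|\xi|)\int\Phi(z)e^{2\mathrm i\tau z}dz.$$
By (2.5), the left side is bounded uniformly in $s$, $\xi$ and $\lambda$.

Since $h_t'\ge1$, the Itô isometry and the Riemann–Lebesgue lemma in $s$ show that the lower limit in (5.1) is at least
$$\frac12\int_{E_t}\int_{|\xi|\le L}|A(s,\xi)|^2f(\xi)\,d\xi\,ds$$
for every $L$. The zeros of $\mathcal J$ are isolated, and $f$ does not vanish almost everywhere. So this quantity is positive for large $L$, which proves (5.1).

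### 5.3 The error terms

We claim that
$$\int_{\mathcal I}\mathbb E\big(X_1(t)^2+X_2(t)^2\big)\,dt=o(\lambda^{2\kappa}).\tag{5.2}$$

On $K^c$ we have $|y|-(t-s)\ge t_j-\max\mathcal I>0$. Since $Z$ is bounded and compactly supported, (2.4) shows that $\mathbb EX_2(t)^2$ decays faster than any power of $\lambda$.

To treat $X_1$, we first estimate $Y$. On $K$ we have $\sigma_k(w)=0$ for $k<j$, and $\sum_{k>j}|\sigma_k|\le\lambda^{-2m}$. By finite propagation speed, $v=I(Z_0)+I(Y)$ on $K$. Hence
$$|Y|\lesssim1_K\big(|I(Z_0)|+|I(Y)|+\lambda^{-2m}\big).$$
The exponent $p_1=2d/(d-2)$ is less than $2(d-1)/(d-3)$. So for $2\le p\le p_1$, (2.7) and Gronwall's lemma give
$$\sup_s\|Y(s)\|_{L^p(\Omega\times\mathbb R^d)}\lesssim\sup_s\|I(Z_0)(s)\|_{L^p(\Omega\times\mathbb R^d)}+\lambda^{-2m}.$$

For $p=p_1$, the right side is $O(\lambda^{-m})$ by (2.7). For $p=2$, it is $o(\lambda^{-m})$. Indeed, $\lambda^mZ_0(s)$ is bounded in $L^1\cap L^2$, and its Fourier transform tends to zero pointwise by the Riemann–Lebesgue lemma in the variable $|y|^2$. The claim then follows from (2.2), because $\langle\xi\rangle^{\beta-2}\to0$ at infinity.

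By interpolation, the left side is $o(\lambda^{-m})$ for $2\le p<p_1$. Choose such a $p$ with $p>2d/(d-\beta)$. Hölder's inequality gives
$$\sup_s\mathbb E\int Y(s,y)^2|y|^{-\beta}dy=o(\lambda^{-2m}).\tag{5.3}$$

Next put $g=G_\lambda(\tau,\cdot)$ and $\tau_*=\tau+1/\lambda$. Summing (2.5) over dyadic radii gives
$$\big\||g|*|\cdot|^{-\beta}\big\|_\infty\lesssim\lambda^{\frac{d-3}2}\tau_*^{\frac{d-1}2-\beta}.$$
By (2.1), Cauchy–Schwarz and (2.4),
$$\begin{aligned}\sum_i\langle gY,e_i\rangle^2&\lesssim\iint\frac{|gY|(y)\,|gY|(y')}{|y-y'|^\beta}\,dy\,dy'\le\big\||g|*|\cdot|^{-\beta}\big\|_\infty\int|g|Y^2\\&\lesssim\lambda^{d-2}\tau_*^{-\beta}\int\big(1+\lambda\big||y|-\tau\big|\big)^{-4}\,Y^2\,dy.\end{aligned}$$
Use $|y|\le\tau_*(1+\lambda||y|-\tau|)$ to replace $\tau_*^{-\beta}$ by $|y|^{-\beta}$, changing the exponent $-4$ to $\beta-4$. Integrate in $t$ for fixed $s$, and then in $s$. By (5.3),
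$$\int_{\mathcal I}\mathbb EX_1(t)^2dt\lesssim\lambda^{d-3}\int_0^2\mathbb E\int Y^2|y|^{-\beta}\,dy\,ds=o(\lambda^{d-3-2m}).$$
This proves (5.2).

### 5.4 Choice of the frequencies

For $\delta>0$,
$$\mathbb P(|X|\le\delta\lambda^\kappa)\le\mathbb P(|X_0|\le2\delta\lambda^\kappa)+\mathbb P(|X_1+X_2|>\delta\lambda^\kappa).$$
Integrate over $t\in\mathcal I$, let $\lambda\to\infty$, and then let $\delta\to0$. By (5.1), (5.2) and the Gaussian law of $X_0$,
$$\frac1{|\mathcal I|}\int_{\mathcal I}\mathbb P\Big(|X(t)|\le\frac{\lambda^\kappa}{\log\lambda}\Big)dt\to0,\tag{5.4}$$
uniformly in the other frequencies.

We also have $X(t)=\int\lambda^dk(\lambda y)v(t,y)\,dy$, where $k$ is a Schwartz function with integral zero that depends only on $j$. So there is a constant $C_j$, independent of $\lambda\ge2$ and $\alpha\in[0,1]$, such that
$$|X(t)|\le C_j\lambda^{-\alpha}\big(\|v(t)\|_{C^\alpha(B(0,1/j))}+\|v(t)\|_2\big),\tag{5.5}$$
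$$\mathbb E|X(t)|\le C_j\Big(\operatorname*{ess\,sup}_{|y|\le1/j}\mathbb E|v(t,y)|+\mathbb E\|v(t)\|_2\Big).\tag{5.6}$$

Choose the $\lambda_j$ successively, so large that $\lambda_j\ge\lambda_{j-1}^2$, that $\log\lambda_j\ge C_j$, and that the average in (5.4) is less than $2^{-j}$ for all later choices. This fixes $\sigma$. Write $X^{(j)}$ for the variable $X$ of stage $j$. For each $j$ there is a deterministic time $s_j\in(t_{j+1},t_j)$ with
$$\mathbb P\big(|X^{(j)}(s_j)|\le\lambda_j^\kappa/\log\lambda_j\big)\le2^{-j}.$$
By (2.2), we also have $\mathbb P(\|v(s_j)\|_2>j)\lesssim j^{-2}$.

The Borel–Cantelli lemma and (5.5) show that, almost surely, for all large $j$ and all $\alpha\in[0,1]$,
$$\|v(s_j)\|_{C^\alpha(B(0,1/j))}\ge\frac{\lambda_j^{\kappa+\alpha}}{(\log\lambda_j)^2}-j.$$
Since $\lambda_j\ge2^{2^{j-1}}$, the right side tends to infinity when $\kappa+\alpha>0$. As $w$ is smooth, this proves the first assertion of Theorem 2. When $\kappa>0$, the second assertion follows from (5.6) and the bound $\mathbb E|X^{(j)}(s_j)|\ge\lambda_j^\kappa/(2\log\lambda_j)$. ∎
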